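\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\wtimes}{\times_{\mathrm{w}}}

\title{Products of CW complexes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooke-Taylor determined exactly when the topological product of two CW
complexes is a CW complex, in terms of numbers of cells and the bounding
number $\frb$. We give a short, self-contained proof of his theorem.
The nested recursions of the original argument are replaced by one
application of Urysohn's lemma, one use of $\frb$, and the fact that a uniform
limit of continuous functions is continuous.
\end{abstract}

\maketitle

\section{Introduction}

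If $X$ and $Y$ are CW complexes, then the products of their cells partition
$X\times Y$ and determine a weak topology on it. This topology may have more
open sets than the product topology, and one would like to know when the two
agree. Whitehead \cite{Whi} proved that they do if one factor is locally
finite, and Milnor \cite{Mil} that they do if both factors are countable.
Dowker \cite{Dow} gave an example in which they differ. Under the Continuum
Hypothesis, Liu \cite{Liu} showed that the conditions of Whitehead and Milnor,
the latter applied componentwise, account for all cases of agreement.
Tanaka \cite{Tan}, using work of Gruenhage \cite{Gru}, showed that Liu's
statement is equivalent to the equation $\frb=\aleph_1$, where $\frb$ is the
bounding number (Definition~\ref{def:b}). The answer without additional axioms
was found by Brooke-Taylor \cite{BT}.

\begin{thm}[Brooke-Taylor]\label{thm:main}
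The product $X\times Y$ of two CW complexes is a CW complex if and only if,
possibly after interchanging $X$ and $Y$, one of the following conditions is
satisfied.
\begin{enumerate}
\item\label{lf} $X$ is locally finite.
\item\label{ltb} Every connected component of $X$ has countably many cells, and
every connected component of $Y$ has fewer than $\frb$ cells.
\end{enumerate}
\end{thm}

The hard part is the sufficiency of (\ref{ltb}). Each cell of $Y$ imposes a
sequence of requirements on a neighbourhood in $X$, and the definition of
$\frb$ lets us meet all but finitely many requirements from each sequence.
In \cite{BT} the exceptions are controlled by building neighbourhoods in $X$
and $Y$ together, out of collars. There is a recursion over the skeleta of
$Y$, a further recursion over the cells of $X$ for each cell of $Y$, and a new
appeal to $\frb$ in each dimension.

In the proof given here the exceptions need no attention. We replace a weakly
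open subset of $X\times Y$ by a Urysohn function $F$, and look for a
neighbourhood $U$ in $X$ such that $y\mapsto\sup_{x\in U}F(x,y)$ is continuous.
The neighbourhood in $Y$ is then a sublevel set of this function, and does not
have to be constructed at all. Continuity can be checked on one closed cell of
$Y$ at a time, where it follows from the uniform convergence of a sequence of
functions, and uniform convergence is unaffected by finitely many terms.
The theorems of Whitehead and Milnor are reproved along the way.

Some ingredients are borrowed. Assigning a function $\N\to\N$ to each piece of
$Y$ and then bounding these functions is the method of \cite{Gru,Tan,BT}.
Building an open set as an increasing union is familiar from proofs of Milnor's
theorem; see \cite[Theorem~A.6]{Hat} and \cite{Lej}. Testing a topology with
real-valued functions is the standpoint of the theory of $k_{\mathbb R}$-spaces,
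which is applied to products of sequential fans in \cite{LLL}. The necessity
half of Theorem~\ref{thm:main} is due to Tanaka, and is quoted from \cite{Tan}
in \cite{BT}. We include a direct proof of it for completeness, but claim no
new idea there.

\section{Preliminaries}

\subsection{The cardinal $\frb$}

For $f,g\colon\N\to\N$ we write $f\leq^*g$ if $f(n)\leq g(n)$ for all
sufficiently large $n$.

\begin{defn}\label{def:b}
A family of functions $\N\to\N$ is \emph{bounded} if there is a single $g$ with
$f\leq^*g$ for every $f$ in the family. The \emph{bounding number} $\frb$ is
the smallest size of a family that is not bounded.
\end{defn}

It is well known that $\frb$ is uncountable and regular. Indeed, a countable
family $\{f_k: k\in\N\}$ is bounded by $n\mapsto\max_{k\leq n}f_k(n)$. Moreover,
a union of fewer than $\frb$ bounded families is bounded, as one sees by
bounding their bounds. So an unbounded family of size $\frb$ is not the union
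of fewer than $\frb$ families of smaller size, which is to say that $\frb$ is
regular.

The next lemma is used only for necessity. It is the combinatorial content of
the known examples of products of sequential fans that are not compactly
generated; see \cite{Gru}. As usual, $\omega_1$ is the set of countable
ordinals, and $\frb$ is identified with a set of that cardinality.

\begin{lem}\label{lem:c}
Let $(I,J)$ be $(\N,\frb)$ or $(\omega_1,\omega_1)$. There is a function
$c\colon I\times J\to\N$ such that for all $p\colon I\to\N$ and
$q\colon J\to\N$, some pair $(i,j)$ satisfies $c(i,j)\geq\max\{p(i),q(j)\}$.
\end{lem}

\begin{proof}
For $(\N,\frb)$, take an unbounded family $\{f_j:j\in J\}$ and put
$c(i,j)=f_j(i)+i$. Given $p$ and $q$, choose $j$ such that $f_j(i)>p(i)$ for
infinitely many $i$, and then choose such an $i$ with $i\geq q(j)$.

For $(\omega_1,\omega_1)$, choose $c$ so that for each $j$ the function
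$c(\cdot,j)$ is injective on the countable set $\{i:i<j\}$. Given $p$ and $q$,
take a countably infinite set $S\subseteq\omega_1$ on which $p$ has a constant
value $k$, and take $j\in\omega_1$ above every element of $S$. Since
$c(\cdot,j)$ is injective on $S$, some $i\in S$ has
$c(i,j)\geq\max\{k,q(j)\}$.
\end{proof}

\subsection{CW complexes}

A \emph{CW complex} is a Hausdorff space $X$ partitioned into cells $e$, each
equipped with a continuous \emph{characteristic map} $\phi\colon D\to X$ from a
closed Euclidean ball that takes the interior of $D$ homeomorphically onto $e$.
The boundary of $D$ is required to map into finitely many cells of lower
dimension, and $X$ is required to have the \emph{weak topology}: a set is
closed if its intersection with every closed cell $\bar e=\phi[D]$ is closed.
Equivalently, a set is open if its preimage under every characteristic map is
open. Thus a function on $X$ is continuous as soon as its restriction to every
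closed cell, or its composite with every characteristic map, is continuous.

A \emph{subcomplex} is a union of cells containing the closure of each of its
cells, and $X$ is \emph{locally finite} if every point has a neighbourhood
contained in a finite subcomplex. Since closed cells are connected, the
connected components of $X$ are open subcomplexes. We quote two textbook facts:
every compact subset of a CW complex lies in a finite subcomplex
\cite[Proposition~A.1]{Hat}, and every CW complex is normal
\cite[Proposition~A.3]{Hat}.

Given CW complexes $X$ and $Y$, let $X\wtimes Y$ be their Cartesian product
with the finest topology for which $\phi\times\psi$ is continuous whenever
$\phi$ and $\psi$ are characteristic maps of $X$ and $Y$ respectively. This
topology contains the product topology, so it is Hausdorff, and the maps
$\phi\times\psi$ make $X\wtimes Y$ a CW complex. In particular
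$X\wtimes Y$ is normal. The notation $X\times Y$ always refers to the product
topology. We shall show that $X\times Y=X\wtimes Y$ when the conditions of
Theorem~\ref{thm:main} are met, and that otherwise $X\times Y$ has no CW
structure whatever.

\begin{defn}
For an infinite cardinal $\kappa$, call a CW complex \emph{$\kappa$-crowded} if
some closed cell meets the closures of at least $\kappa$ cells.
\end{defn}

Part (b) of the following is a variant of a proposition in
\cite[Section~2]{BT}. It too is used only for necessity.

\begin{prop}\label{prop:crowded}
Let $X$ be a CW complex.
\begin{enumerate}
\item[(a)] If $X$ is not $\aleph_0$-crowded, then it is locally finite.
\item[(b)] If $\kappa$ is uncountable and regular and $X$ is not
$\kappa$-crowded, then each component of $X$ has fewer than $\kappa$ cells.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Given $x\in X$, let $C$ be the union of the closed cells that omit $x$.
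Any closed cell meets only finitely many of these, so $C$ is closed. The
neighbourhood $X\smallsetminus C$ of $x$ is covered by the closed cells that
contain $x$. They are finite in number, so they lie in a finite subcomplex.

(b) Call two cells adjacent if their closures meet. Fix a cell $e$, and let $S$
be the set of cells joined to $e$ by a finite chain of adjacent cells. Each cell
is adjacent to fewer than $\kappa$ others, so $|S|<\kappa$ by the assumptions on
$\kappa$. Let $Z$ be the union of the closures of the cells in $S$. Any cell
whose closure meets $Z$ belongs to $S$, so every closed cell is contained in $Z$
or disjoint from it. Hence $Z$ is open and closed, and all cells of the
component containing $e$ belong to $S$.
\end{proof}

In \cite{BT} the theorem is also stated for complexes that are \emph{locally
less than $\kappa$}, meaning that each point is interior to a subcomplex with
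fewer than $\kappa$ cells. For $\kappa=\aleph_1$ or $\frb$ this is the same as
each component having fewer than $\kappa$ cells. One implication holds because
components are open subcomplexes. For the other, cover a closed cell $K$ by the
interiors of finitely many subcomplexes with fewer than $\kappa$ cells. Every
cell whose closure meets $K$ belongs to one of these subcomplexes, so
Proposition~\ref{prop:crowded}(b) applies.

\section{The characterisation}

We first dispose of necessity.

\begin{prop}[Tanaka]\label{prop:nec}
If neither condition of Theorem~\ref{thm:main} holds, in either order of the
factors, then $X\times Y$ is not a CW complex.
\end{prop}

\begin{proof}
If $X$ and $Y$ both have a component with uncountably many cells, put
$(I,J)=(\omega_1,\omega_1)$. Otherwise we may assume that every component of $X$
has countably many cells. Then $X$ is not locally finite and some component of
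$Y$ has at least $\frb$ cells, and we put $(I,J)=(\N,\frb)$. In both cases
Proposition~\ref{prop:crowded} shows that $X$ is $|I|$-crowded and $Y$ is
$|J|$-crowded.

So there are a closed cell $K$ of $X$ and distinct cells $e_i$ ($i\in I$) whose
closures meet $K$. As $K$ meets only finitely many cells, we may take every
$e_i$ to be disjoint from $K$. Using the characteristic map of $e_i$, choose a
sequence $(x_{i,n})_{n\in\N}$ in $e_i$ that converges to a point of $K$. In the
same way, choose a closed cell $L$ of $Y$, distinct cells $e'_j$ ($j\in J$), and
sequences $(y_{j,n})_{n\in\N}$ in $e'_j$ converging to points of $L$. With $c$
as in Lemma~\ref{lem:c}, let
\[
H=\bigl\{(x_{i,c(i,j)},\,y_{j,c(i,j)}) : i\in I,\ j\in J\bigr\}.
\]
This set is disjoint from $K\times L$ and has at most one point in each product
of two cells. A compact subset of $X\times Y$ lies in a product of two finite
subcomplexes, and so contains only finitely many points of $H$.

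If $X\times Y$ were a CW complex, $H$ would therefore be closed. By compactness
of $K$ and $L$ there would be open sets $U\supseteq K$ and $V\supseteq L$ with
$U\times V$ disjoint from $H$. Choose $p(i)$ and $q(j)$ so that $x_{i,n}\in U$
for all $n\geq p(i)$ and $y_{j,n}\in V$ for all $n\geq q(j)$. The pair $(i,j)$
given by Lemma~\ref{lem:c} then yields a point of $H$ in $U\times V$, a
contradiction.
\end{proof}

For sufficiency we need one standard observation. Given a function
$F\colon X\wtimes Y\to[0,1]$ and a nonempty set $A\subseteq X$, define
$F_A\colon Y\to[0,1]$ by
\[
F_A(y)=\sup_{x\in A}F(x,y).
\]

\begin{lem}\label{lem:sup}
If $F$ is continuous and $A$ is covered by finitely many closed cells, then
$F_A$ is continuous.
\end{lem}

\begin{proof}
Let $\psi$ be a characteristic map of $Y$ and let $\varepsilon>0$. For each
characteristic map $\phi$ of $X$, the function $F\circ(\phi\times\psi)$ is
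uniformly continuous. Finitely many $\phi$ suffice to cover $A$, so there is
$\delta>0$ such that $|F(x,\psi(b))-F(x,\psi(b'))|\leq\varepsilon$ whenever
$x\in A$ and $|b-b'|<\delta$. Taking suprema over $x$ gives
$|F_A(\psi(b))-F_A(\psi(b'))|\leq\varepsilon$ for such $b,b'$. Thus
$F_A\circ\psi$ is continuous for every $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:nec}, it remains to show that
$X\times Y=X\wtimes Y$ under condition (\ref{lf}) or (\ref{ltb}). Products of
components are open in both topologies, so we may assume that $X$ and $Y$ are
connected.

Let $W$ be open in $X\wtimes Y$ and let $(x_0,y_0)\in W$. Since $X\wtimes Y$ is
normal, Urysohn's lemma gives a continuous $F\colon X\wtimes Y\to[0,1]$ with
$F(x_0,y_0)=0$ and $F=1$ outside $W$. It is enough to find an open
neighbourhood $U$ of $x_0$ in $X$ such that
\begin{equation}\label{goal}
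F_U\text{ is continuous}\qquad\text{and}\qquad F_U(y_0)\leq\tfrac12.
\tag{$*$}
\end{equation}
For then $V=\{y:F_U(y)<1\}$ is an open neighbourhood of $y_0$, and
$U\times V\subseteq W$ because $F<1$ on $U\times V$. It follows that $W$ is
open in $X\times Y$.

If $X$ is locally finite, let $U$ be an open neighbourhood of $x_0$ that lies in
a finite subcomplex and on which the continuous function $F(\cdot,y_0)$ is less
than $\frac12$. Then (\ref{goal}) holds by Lemma~\ref{lem:sup}.

Now suppose that $X$ has countably many cells and $Y$ has fewer than $\frb$.
List the characteristic maps of $X$ as $\phi_n\colon D_n\to X$ ($n\in\N$), in
such a way that each of them occurs infinitely often. For each cell $e$ of $Y$,
with characteristic map $\psi$, the functions $F\circ(\phi_n\times\psi)$ are
uniformly continuous. So there is $f_e\colon\N\to\N$ such that, for all
$n\in\N$, $a,a'\in D_n$ and $y\in\bar e$,
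\begin{equation}\label{modulus}
|a-a'|<2^{-f_e(n)}\ \Longrightarrow\
\bigl|F(\phi_n(a),y)-F(\phi_n(a'),y)\bigr|\leq2^{-n-2}.
\tag{$\dagger$}
\end{equation}
There are fewer than $\frb$ cells $e$, so we can choose $f\colon\N\to\N$ with
$f_e\leq^*f$ for all of them. Increasing $f$ if necessary, we may also assume
that $f_{e_0}(n)\leq f(n)$ for every $n$, where $e_0$ is the cell containing
$y_0$.

Define $U_0=\{x_0\}$ and
\[
U_{n+1}=U_n\cup\bigl\{\phi_n(a): a\in D_n,\ |a-a'|<2^{-f(n)}
\text{ for some }a'\in\phi_n^{-1}[U_n]\bigr\},
\]
and let $U=\bigcup_nU_n$. This set is open. Indeed, if $\phi$ is a
characteristic map and $\phi(a')\in U$, then there is an $n$ with $\phi_n=\phi$
and $\phi(a')\in U_n$, and $\phi$ takes every point within distance less than
$2^{-f(n)}$ of $a'$ into $U_{n+1}$.

Each $U_n$ is covered by finitely many closed cells, so the functions $F_{U_n}$
are continuous by Lemma~\ref{lem:sup}. They increase pointwise to $F_U$. By
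(\ref{modulus}) and the definition of $U_{n+1}$,
\[
0\leq F_{U_{n+1}}-F_{U_n}\leq2^{-n-2}\ \text{ on }\bar e,
\qquad\text{whenever }f_e(n)\leq f(n).
\]
For any given $e$ this applies to all large $n$, so $F_{U_n}\to F_U$ uniformly
on $\bar e$. Hence $F_U$ is continuous on every closed cell of $Y$, and
therefore on $Y$. For $e=e_0$ it applies to all $n$, so
\[
F_U(y_0)\leq F(x_0,y_0)+\sum_{n\geq0}2^{-n-2}=\tfrac12.
\]
Thus $U$ satisfies (\ref{goal}), and the proof is complete.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BT}
A.~D. Brooke-Taylor, \emph{Products of CW complexes}, arXiv:1710.05296 (2017).

\bibitem{Dow}
C.~H. Dowker, \emph{Topology of metric complexes}, Amer. J. Math. \textbf{74}
(1952), 555--577.

\bibitem{Gru}
G.~Gruenhage, \emph{$k$-spaces and products of closed images of metric spaces},
Proc. Amer. Math. Soc. \textbf{80} (1980), 478--482.

\bibitem{Hat}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

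\bibitem{Lej}
D.~Lejay, \emph{Sequential unions of core-compact spaces commute with products},
arXiv:2105.12220 (2021).

\bibitem{LLL}
F.~Lin, S.~Lin and C.~Liu, \emph{The $k_R$-property of free Abelian topological
groups and products of sequential fans}, arXiv:1610.02522 (2016).

\bibitem{Liu}
Y.-M. Liu, \emph{A necessary and sufficient condition for the producibility of
CW-complexes} (Chinese), Acta Math. Sinica \textbf{21} (1978), 171--175.

\bibitem{Mil}
J.~Milnor, \emph{Construction of universal bundles, I}, Ann. of Math. (2)
\textbf{63} (1956), 272--284.

\bibitem{Tan}
Y.~Tanaka, \emph{Products of CW-complexes}, Proc. Amer. Math. Soc. \textbf{86}
(1982), 503--507.

\bibitem{Whi}
J.~H.~C. Whitehead, \emph{Combinatorial homotopy. I}, Bull. Amer. Math. Soc.
\textbf{55} (1949), 213--245.

\end{thebibliography}

\end{document}
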